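\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theoremletter}{Theorem}
\newtheorem{lemmaletter}[theoremletter]{Lemma}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\title[A short construction of complete constant $Q$-curvature metrics]{A short construction of complete metrics with constant higher order fractional $Q$-curvature on punctured spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

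\begin{document}

\begin{abstract}
We give a short proof of a theorem of Andrade, Wei, and Ye: for $1<\sigma<n/2$, the complement in the round sphere of any finite set with at least two points carries a complete conformal metric with constant positive $Q$-curvature of order $2\sigma$. In analytic terms, we solve a critical integral equation with prescribed isolated singularities. We place a bubble tower at each singular point, split the equation into one equation per bubble, and require the Pohozaev flux to be the same through all the necks of a tower. One application of the Schauder--Tychonoff theorem solves the resulting system. The proof needs no Delaunay solutions, no linear theory beyond that of a single bubble, and no Toda system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The singular Yamabe problem asks for a complete conformal metric of constant scalar curvature on the complement of a given closed set. It has an analogue of each order $2\sigma\in(0,n)$, in which the conformal Laplacian is replaced by a conformally covariant operator $P_{2\sigma}$ with principal part $(-\Delta)^\sigma$. These operators are due to Graham, Jenne, Mason, and Sparling \cite{GJMS} for integer $\sigma$, and to Graham and Zworski \cite{GZ} for fractional $\sigma$; see also \cite{CG}.

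On the round sphere $(\Sn,g_0)$, the operator $P_{2\sigma}(g_0)$ multiplies spherical harmonics of degree $k$ by $\Gamma(k+\frac n2+\sigma)/\Gamma(k+\frac n2-\sigma)$. Let $\Lambda\subset\Sn$ be finite, and let $\mathrm u\in L^1(\Sn)$ be smooth and positive off $\Lambda$. The $Q$-curvature of $g=\mathrm u^{4/(n-2\sigma)}g_0$ is
\[
Q_{2\sigma}(g)=\mathrm u^{-\frac{n+2\sigma}{n-2\sigma}}P_{2\sigma}(g_0)\mathrm u\quad\text{on}\quad\Sn\setminus\Lambda,
\]
and we write $Q_{n,\sigma}=\Gamma(\frac n2+\sigma)/\Gamma(\frac n2-\sigma)$ for that of $g_0$. Our purpose is to give a new proof of the following result of Andrade, Wei, and Ye \cite{AWY}.

\begin{theorem}\label{thm:geometric}
Let $1<\sigma<n/2$, and let $\Lambda\subset\Sn$ consist of $N\geqslant2$ points. Then $\Sn\setminus\Lambda$ carries a smooth complete metric $g$, conformal to $g_0$, with $Q_{2\sigma}(g)\equiv Q_{n,\sigma}$.
\end{theorem}

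Stereographic projection from a point outside $\Lambda$ turns this into the problem
\begin{equation}\label{eq:Q}\tag{$\mathcal Q_{2\sigma,\Sigma}$}
\begin{cases}
(-\Delta)^\sigma u=c_{n,\sigma}u^{\frac{n+2\sigma}{n-2\sigma}}&\text{in }\R^n\setminus\Sigma,\\
u(x)=\cO(|x|^{2\sigma-n})&\text{as }|x|\to+\infty.
\end{cases}
\end{equation}
Here $c_{n,\sigma}>0$ is any normalizing constant, and $(-\Delta)^\sigma=(-\Delta)^s\circ(-\Delta)^m$ with $m=\lfloor\sigma\rfloor$ and $s=\sigma-m$. The main theorem is the following; it is \cite[Theorem~2]{AWY} with the blow-up rate made explicit.

\begin{theorem}\label{thm:main}
Let $1<\sigma<n/2$, and let $\Sigma=\{x_1,\dots,x_N\}\subset\R^n$ consist of $N\geqslant2$ points. Then \eqref{eq:Q} has a positive solution $u\in\mathcal C^\infty(\R^n\setminus\Sigma)$ whose singular set is exactly $\Sigma$. More precisely, there is $C>1$ such that, near each $x_i$,
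\begin{equation}\label{eq:rate}
C^{-1}|x-x_i|^{-\frac{n-2\sigma}2}\leqslant u(x)\leqslant C|x-x_i|^{-\frac{n-2\sigma}2}.
\end{equation}
\end{theorem}

We follow the numbering of the arXiv version of \cite{AWY}. Theorem~1 there also mentions nondegeneracy and coordinates on a moduli space. Those clauses are not proved in that version, and we make no claim about them.

As in \cite{AWY} and in the work of Jin and Xiong \cite{JX}, we solve the dual equation
\begin{equation}\label{eq:dual}\tag{$\mathcal Q'_{2\sigma,\Sigma}$}
u=I\big(u^{\frac{n+2\sigma}{n-2\sigma}}\big)\quad\text{in }\R^n\setminus\Sigma,\qquad If(x):=\kappa\int_{\R^n}\frac{f(x')}{|x-x'|^{n-2\sigma}}\,\ud x',
\end{equation}
where the constant $\kappa>0$ is fixed in Section~\ref{sec:dual}.

The lower order cases came first. For $\sigma=1$, Schoen \cite{Schoen} glued infinite chains of spheres, and Mazzeo and Pacard \cite{MP} gave a second proof based on Delaunay solutions and ODE analysis. For $\sigma\in(0,1)$, Ao, DelaTorre, Gonz\'alez, and Wei \cite{ADGW} glued half bubble towers. Together, these works give the next statement.

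\begin{theoremletter}[\cite{Schoen,MP,ADGW}]
If $0<\sigma\leqslant1$ and $n>2\sigma$, every finite set $\Sigma\subset\R^n$ with at least two points is the singular set of a positive solution to \eqref{eq:Q}.
\end{theoremletter}

More recently, Chen and Ma \cite{CM} treated $\sigma=1$ on closed manifolds with positive Yamabe constant, and K\"onig \cite{Konig} classified the Delaunay solutions for every integer $\sigma$. None of these results is used below.

The works closest to ours are \cite{ADGW,AWY}. Both start from Delaunay solutions of large period and invert the linearization around the glued towers in weighted spaces, modulo an infinite-dimensional cokernel. They then estimate the reduced equations and their derivatives in the parameters, and solve a Toda-type system together with balancing conditions. Their errors must decay exponentially along each tower, because inverting the Toda operator adds them up.

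Our argument rests on two observations. First, if $\R^n$ is cut into cells containing one bubble each, then \eqref{eq:dual} becomes a system in which every equation is a small perturbation of the equation for one bubble. Hence there is only one linear operator to invert, and it does not depend on any parameter. Second, the obstruction to solving the equation of a cell is \emph{exactly} the difference of the Pohozaev fluxes through its two boundary components. We therefore ask that the flux through each neck equal the flux through the outer boundary of its tower. In this form the errors do not add up, and it suffices to know each flux to leading order. Since the fixed point theorem we use needs only continuity, nothing is differentiated in the parameters.

Several ingredients are borrowed. Solving modulo an approximate kernel along infinite chains, and then balancing, is the scheme of Schoen \cite{Schoen} and Kapouleas \cite{Kap}. The arrangement of the towers is that of \cite{MP,ADGW,AWY}, and the relation $t^i_j\approx a_i$ found below is the balancing condition of \cite{MP} with equal weights (for this choice of weights, see also the introduction of \cite{CM}). Our flux comes from the Pohozaev identity for integral equations, as used by Jin, Li, and Xiong \cite{JLX}. Removing Lagrange multipliers by an identity of Kazdan--Warner type \cite{KW} is a classical device. Systems with one equation per bubble, solved by Schauder's theorem, also occur in inner--outer gluing; see for instance \cite{SWZ}. Our contribution is the formulation by cells and fluxes, which makes rough estimates sufficient.

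The paper is arranged as follows. Section~\ref{sec:notations} fixes the notation, and Section~\ref{sec:dual} passes from \eqref{eq:dual} to \eqref{eq:Q}. Section~\ref{sec:bubble} contains the linear theory of one bubble, with one proof placed in Appendix~\ref{sec:appendix}. In Section~\ref{sec:approx} we define the towers, and in Section~\ref{sec:flux} we compute their fluxes. Section~\ref{sec:gluing} proves the two theorems.

\section{Notations}\label{sec:notations}

From now on, $1<\sigma<n/2$ and $\Sigma=\{x_1,\dots,x_N\}$, with $N\geqslant2$, are fixed.
\begin{itemize}
\item $\gamma=\frac{n-2\sigma}2$ and $p=\frac{n+2\sigma}{n-2\sigma}$. Thus $(p+1)\gamma=n$, and $\sigma>1$ means that $2\gamma+2<n$.
\item $U(y)=(1+|y|^2)^{-\gamma}$ is the standard bubble, and $A=\int_{\R^n}U^p\,\ud y$.
\item $\omega=(\omega_0,\dots,\omega_n):\R^n\to\Sn$ is the inverse stereographic projection,
\[
\omega_0(y)=\frac{|y|^2-1}{|y|^2+1},\qquad\omega_\ell(y)=\frac{2y_\ell}{|y|^2+1}\quad(1\leqslant\ell\leqslant n).
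\]
Through $\omega$ we regard functions on $\Sn$ as functions on $\R^n$; the symbol $\nabla$ is always Euclidean. The round measure is $\ud\mu=2^nU^{p+1}\ud y$.
\item $\cH=\operatorname{span}\{\omega_0,\dots,\omega_n\}$ is the space of spherical harmonics of degree one.
\item $q\in(2,+\infty)$ is fixed so large that its conjugate exponent satisfies $(2\gamma+2)q'<n$. We write $L^q=L^q(\Sn,\mu)$ and denote its norm by $\|\cdot\|$.
\item $\zeta\in\mathcal C_c^\infty(\{1<|y|<2\})$ is a fixed nonnegative function, not identically zero.
\item The constants implicit in $\lesssim$, $\simeq$, and $\cO(\cdot)$ depend only on $n,\sigma,\Sigma,q,\zeta$, except in statements about the limit $|x|\to+\infty$.
\item There are two small parameters. We first choose $\delta>0$ small in terms of $n,\sigma,\Sigma,q,\zeta$, and then $\eps>0$ small in terms of $\delta$. In particular, any fixed positive power of $\eps$ may be absorbed into $\cO(\delta^2)$.
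\end{itemize}

\section{Dual representation formula}\label{sec:dual}

Set $Th:=U^{-1}I(U^ph)$. The identity $|y-y'|^{-2\gamma}=4^\gamma|\omega(y)-\omega(y')|^{-2\gamma}U(y)U(y')$ shows that
\begin{equation}\label{eq:T}
Th(\xi)=2^{-2\sigma}\kappa\int_{\Sn}|\xi-\eta|^{-2\gamma}h(\eta)\,\ud\mu(\eta)\quad\text{for}\quad\xi\in\Sn.
\end{equation}
By rotation invariance $T1$ is constant, and we choose $\kappa$ so that $T1=1$, that is, $U=I(U^p)$. We recall a classical consequence of the Funk--Hecke formula.

\begin{lemmaletter}[see \cite{Beckner,FL}]\label{lm:FH}
The operator $T$ multiplies spherical harmonics of degree $k$ by
\[
\tau_k=\prod_{r=0}^{k-1}\frac{\gamma+r}{n-\gamma+r}.
\]
In particular, $T=Q_{n,\sigma}P_{2\sigma}(g_0)^{-1}$, the sequence $(\tau_k)$ is strictly decreasing, and $\tau_1=1/p$.
\end{lemmaletter}

We need only the easy direction of the equivalence between \eqref{eq:Q} and \eqref{eq:dual}.

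\begin{proposition}\label{prop:dual}
Let $u\in\mathcal C^0(\R^n\setminus\Sigma)\cap L^p(\R^n)$ be a positive solution to \eqref{eq:dual} with $u=\cO(|x|^{-2\gamma})$ as $|x|\to+\infty$. Then $u$ is smooth off $\Sigma$, and a positive multiple of $u$ solves \eqref{eq:Q}. Moreover, $\mathrm u=u/U$ extends to a smooth positive function on $\Sn\setminus\omega(\Sigma)$, and $P_{2\sigma}(g_0)\mathrm u=Q_{n,\sigma}\mathrm u^p$.
\end{proposition}

\begin{proof}
The gradient of $|x|^{-2\gamma}$ is locally integrable. Hence $I$ maps bounded functions with compact support into $\mathcal C^1$, and maps $\mathcal C^k_c$ into $\mathcal C^{k+1}$. For $\chi\in\mathcal C^\infty_c(\R^n\setminus\Sigma)$, the function $I((1-\chi)u^p)$ is smooth in the interior of $\{\chi=1\}$. By induction, $u$ is smooth off $\Sigma$.

The operator $I$ is a positive multiple of the Riesz potential $(-\Delta)^{-\sigma}$, and $u^p\in L^1(\R^n)$. So, for some $c>0$, one has $(-\Delta)^mu=c(-\Delta)^{-s}u^p$ and $(-\Delta)^s(-\Delta)^mu=cu^p$ as distributions \cite[Chapter~I]{Landkof}. Since $(-\Delta)^{-s}u^p$ lies in $L^1+L^\infty$ and is smooth off $\Sigma$, the last identity holds pointwise there, with $(-\Delta)^s$ given by the usual principal value if $s>0$ \cite[Section~2]{Silvestre}. Multiplying $u$ by a suitable constant changes $c$ into $c_{n,\sigma}$.

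Finally, $\mathrm u=T(\mathrm u^p)$, and $\mathrm u$ is bounded near the pole of the projection. This equation is rotation invariant, so the first paragraph, applied with another pole, shows that $\mathrm u$ extends smoothly and positively across that point. Lemma~\ref{lm:FH} gives the last assertion.
\end{proof}

\section{The spherical solution}\label{sec:bubble}

The two lemmas in this section are all the linear analysis that we need.

\begin{lemma}\label{lm:T}
The operator $T:L^q\to\mathcal C^2(\Sn)$ is bounded, and $(1+|y|)U^{-1}\in L^{q'}$. Consequently, for $h\in L^q$ and $k\in\{0,1,2\}$,
\begin{equation}\label{eq:onebubble}
|\nabla^k(UTh)(y)|\lesssim\|h\|(1+|y|)^{-2\gamma-k}\quad\text{and}\quad\int_{\R^n}(1+|y|)U^p|h|\,\ud y\lesssim\|h\|.
\end{equation}
\end{lemma}

\begin{proof}
The $\xi$-derivatives of order at most two of the kernel in \eqref{eq:T} are $\cO(|\xi-\eta|^{-2\gamma-2})$. By the choice of $q$, they lie in $L^{q'}$ and depend continuously on $\xi$ in that space. H\"older's inequality gives the first assertion. The second holds because $(1+|y|)U^{-1}$ is comparable to the distance from $\omega(y)$ to the pole raised to the power $-2\gamma-1$. Now \eqref{eq:onebubble} follows from $|\nabla^k\omega|\lesssim(1+|y|)^{-k}$ and $U^p\ud y=2^{-n}U^{-1}\ud\mu$.
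\end{proof}

The function $U(1+Th)=I(U^p(1+h))$ solves the dual equation when $1+h=(1+Th)^p$. We invert the linearization of this equation at $h=0$ modulo the space $\zeta\cH$, and we use its kernel to prescribe a gradient at the origin.

\begin{lemma}\label{lm:G}
There is a bounded linear map $G:L^q\times\R^n\to L^q$ such that $h=G(E,b)$ satisfies
\[
h-pTh-E\in\zeta\cH\quad\text{and}\quad\nabla(Th)(0)=b.
\]
\end{lemma}

\begin{proof}
This is the standard nondegeneracy of the bubble; the proof is in Appendix~\ref{sec:appendix}.
\end{proof}

\section{Approximate solution}\label{sec:approx}

\subsection{Admissible perturbation parameters}
For $i\in\{1,\dots,N\}$, set
\[
a_i:=\sum_{i'\neq i}|x_i-x_{i'}|^{-2\gamma}.
\]
The hypothesis $N\geqslant2$ guarantees that $a_i>0$.

\begin{definition}
We denote by $\cK$ the set of families $(h^i_j,t^i_j)\in L^q\times\R$, indexed by $1\leqslant i\leqslant N$ and $j\geqslant0$, such that
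\[
\|h^i_j\|\leqslant\delta\quad\text{and}\quad a_i/2\leqslant t^i_j\leqslant2a_i.
\]
We give $L^q$ its weak topology and $\cK$ the product topology.
\end{definition}

As $L^q$ is reflexive and separable, $\cK$ is a compact, convex, metrizable subset of a Hausdorff locally convex space. A point of $\cK$ determines scales $\lambda^i_j>0$ by
\begin{equation}\label{eq:scales}
\lambda^i_0=\eps\quad\text{and}\quad(\lambda^i_{j+1}/\lambda^i_j)^\gamma=\eps^{2\gamma}t^i_j,
\end{equation}
so that $\lambda^i_{j+1}\simeq\eps^2\lambda^i_j$. Writing $x=x_i+\lambda^i_jy$, we define
\[
f^i_j(x):=(\lambda^i_j)^{\gamma-n}\big[U^p(1+h^i_j)\big](y),\qquad u^i_j(x):=If^i_j(x)=(\lambda^i_j)^{-\gamma}\big[U(1+Th^i_j)\big](y).
\]
Our candidate solution is
\[
u:=\sum_{i=1}^N\sum_{j\geqslant0}u^i_j.
\]
By Lemma~\ref{lm:T}, we have $|Th^i_j|\lesssim\delta$ and, for $k\in\{0,1,2\}$,
\begin{equation}\label{eq:uj}
u^i_j\simeq\frac{(\lambda^i_j)^\gamma}{(\lambda^i_j+|x-x_i|)^{2\gamma}}\quad\text{and}\quad|\nabla^ku^i_j|\lesssim\frac{(\lambda^i_j)^\gamma}{(\lambda^i_j+|x-x_i|)^{2\gamma+k}}.
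\end{equation}
Thus $u>0$, and the series converges in $\mathcal C^2_{\rm loc}(\R^n\setminus\Sigma)$, uniformly on $\cK$.

Next we cut $\R^n$ into cells. Let
\[
B^i_0:=\{x:|x-x_i|<|x-x_{i'}|\text{ for all }i'\neq i\},\qquad B^i_j:=\{x:|x-x_i|<\lambda^i_j/\eps\}\quad(j\geqslant1).
\]
For each $i$, these convex sets decrease to $\{x_i\}$. The cells $\Omega^i_j:=B^i_j\setminus\overline{B^i_{j+1}}$ are disjoint, and their closures cover $\R^n\setminus\Sigma$.

\emph{Whenever we work with a single tower, we translate $x_i$ to the origin and drop the superscript $i$.} With this convention, set
\[
F_j:=\sum_{j'\geqslant j}f_{j'},\qquad H_j:=u-\sum_{j'\geqslant j}u_{j'},\qquad v_j(y):=\lambda_j^\gamma u(\lambda_jy).
\]
So $F_j$ is the density of the bubbles whose cells lie in $B_j$, and $H_j$ is the potential of all the other bubbles. In particular, $H_0$ is the sum of the other towers and $H_{j+1}=H_j+u_j$.

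It suffices to solve $f_j=\mathbf 1_{\Omega_j}u^p$ for every cell. In the variable $y$, this equation reads
\begin{equation}\label{eq:cell}
h_j-pTh_j=E_j,\quad\text{where}\quad E_j:=\mathbf 1_{\lambda_j^{-1}\Omega_j}\,(v_j/U)^p-1-pTh_j.
\end{equation}

\subsection{Quantitative estimates}

\begin{lemma}\label{lm:estimates}
At every point of $\cK$, the following hold for every tower, all $j\geqslant0$, and $k\in\{0,1,2\}$.
\begin{itemize}
\item[{\rm(i)}] On $\overline{B_0}$, one has
\[
|\nabla^kH_0|\lesssim\eps^\gamma(1+|x|)^{-2\gamma-k},\qquad|\nabla^kH_{j+1}|\lesssim\lambda_j^{-\gamma-k},\qquad|\nabla^kH_j|\lesssim\eps^{2\gamma}\lambda_j^{-\gamma-k}.
\]
\item[{\rm(ii)}] One has $v_j\simeq U$ on $\lambda_j^{-1}\overline{\Omega_j}$. The annulus $\mathcal A=\{\eps^{1/2}\leqslant|y|\leqslant\eps^{-1/2}\}$ lies in $\lambda_j^{-1}\Omega_j$, and $v_j/U=1+Th_j+\cO(\eps^\gamma)$ on $\mathcal A$.
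\item[{\rm(iii)}] $|E_j|\lesssim1$ and $\|E_j\|\lesssim\delta^2$.
\item[{\rm(iv)}] $\int_{\R^n}|x||F_j|\,\ud x\lesssim\lambda_j^{\gamma+1}$ and $M_j:=\int_{B_j}F_j\,\ud x=A\lambda_j^\gamma(1+\cO(\delta))$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $x\in\overline{B_0}$ and $i'\neq i$, we have $|x-x_{i'}|\geqslant\max\{|x|,|x_{i'}|/2\}\gtrsim1+|x|$. The first two bounds follow by summing \eqref{eq:uj} as a geometric series. The third follows from the first if $j=0$, and from the second and \eqref{eq:scales} if $j\geqslant1$.

(ii) The rescaled cell $\lambda_j^{-1}\Omega_j$ has inner radius comparable to $\eps$. Its outer boundary is the sphere $|y|=1/\eps$ if $j\geqslant1$, and lies in $\{|y|\gtrsim1/\eps\}$ if $j=0$. Hence it contains $\mathcal A$. On its closure, (i) and \eqref{eq:uj} give
\[
0\leqslant v_j-U(1+Th_j)=\lambda_j^\gamma\Big(H_j+\sum_{j'>j}u_{j'}\Big)(\lambda_jy)\lesssim(\eps^{-1}+|y|)^{-2\gamma}+\eps^{2\gamma}|y|^{-2\gamma}.
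\]
The right-hand side is $\cO(U)$ for $|y|\gtrsim\eps$, and it is $\cO(\eps^\gamma U)$ on $\mathcal A$.

(iii) The first bound follows from (ii). On $\mathcal A$, Taylor's formula gives $E_j=\cO(\delta^2+\eps^\gamma)$, and the complement of $\mathcal A$ has $\mu$-measure $\cO(\eps^{n/2})$.

(iv) By \eqref{eq:onebubble} and scaling,
\[
\int_{\R^n}f_j=\lambda_j^\gamma(A+\cO(\delta)),\qquad\int_{\R^n}|f_j|\lesssim\lambda_j^\gamma,\qquad\int_{\R^n}|x||f_j|\lesssim\lambda_j^{\gamma+1}.
\]
Summing gives the first bound and $\int_{\R^n}F_j=\lambda_j^\gamma(A+\cO(\delta))$. Outside $B_j$ we have $|x|\gtrsim\lambda_j/\eps$, so by the first bound this region contributes only $\cO(\eps\lambda_j^\gamma)$.
\end{proof}

\section{Estimates for the fluxes through the necks}\label{sec:flux}

We keep working with one tower, centered at the origin. The dilation and translation fields, and their actions on conformal factors, are
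\[
Y_0=x,\quad D_0=\gamma+x\cdot\nabla,\qquad Y_\ell=\mathrm e_\ell,\quad D_\ell=\partial_\ell\quad(1\leqslant\ell\leqslant n).
\]
For all $\ell\in\{0,\dots,n\}$, direct computation and $(p+1)\gamma=n$ give
\begin{equation}\label{eq:D}
D_\ell U=-\gamma U\omega_\ell\quad\text{and}\quad u^pD_\ell u=\frac1{p+1}\operatorname{div}(u^{p+1}Y_\ell).
\end{equation}

\begin{definition}
For $j\geqslant0$ and $\ell\in\{0,\dots,n\}$, the flux through $\partial B_j$ is
\[
\Phi_{j,\ell}:=\int_{B_j}F_j\,D_\ell H_j\,\ud x-\frac1{p+1}\int_{\partial B_j}u^{p+1}\,Y_\ell\cdot\nu\,\ud S,
\]
where $\nu$ is the outer unit normal.
\end{definition}

The next lemma shows that the dilation flux through a neck measures the ratio of two consecutive scales, while the translation flux measures the gradient of the larger bubble at the puncture.

\begin{lemma}\label{lm:flux}
At every point of $\cK$, for all $j\geqslant0$ and $\ell\in\{1,\dots,n\}$, the fluxes of the $i$-th tower satisfy
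\begin{align*}
\Phi_{0,0}&=\gamma A\eps^{2\gamma}\big(a_i+\cO(\delta)\big),&\Phi_{j+1,0}&=\gamma A\eps^{2\gamma}\big(t_j+\cO(\delta)\big),\\
\Phi_{0,\ell}&=\cO(\eps^{2\gamma}),&\Phi_{j+1,\ell}&=A\eps^{2\gamma}t_j\lambda_j^{-1}\big(\partial_\ell(Th_j)(0)+\cO(\delta^2)\big).
\end{align*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:estimates}(ii), $u^{p+1}\lesssim\lambda_j^n|x|^{-2n}$ on $\partial B_j$. So the boundary integral is $\cO(\eps^n)$ for the dilation and $\cO(\eps^{n+1}/\lambda_j)$ for the translations. This includes $j=0$, since $\partial B_0$ lies in finitely many fixed hyperplanes that miss the origin.

In the volume integral, we replace the factor multiplying $F_j$ by its value at the origin. As $B_0$ is convex, the mean value theorem and Lemma~\ref{lm:estimates}(iv) yield
\begin{align*}
\Phi_{j,0}&=\gamma M_jH_j(0)+\cO\Big(\lambda_j^{\gamma+1}\sup_{B_0}|\nabla H_j|+\eps^n\Big),\\
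\Phi_{j,\ell}&=M_j\,\partial_\ell H_j(0)+\cO\Big(\lambda_j^{\gamma+1}\sup_{B_0}|\nabla^2H_j|+\eps^{n+1}/\lambda_j\Big).
\end{align*}
We now use the first two bounds in Lemma~\ref{lm:estimates}(i), together with $\lambda_{j+1}\simeq\eps^2\lambda_j$ and $n>2\gamma+2$. They show that the remainder is $\cO(\eps^{2\gamma+1})$ for $\Phi_{0,0}$, $\Phi_{0,\ell}$, and $\Phi_{j+1,0}$, and that it is $\cO(\eps^{2\gamma+1}/\lambda_j)$ for $\Phi_{j+1,\ell}$.

It remains to compute the main terms. The first bubble of the tower at $x_{i'}$ contributes $\eps^\gamma(\eps^2+|x_i-x_{i'}|^2)^{-\gamma}(1+\cO(\delta))$ to $H_0(0)$, and the rest of that tower contributes $\cO(\eps^{3\gamma})$. Hence
\[
H_0(0)=\eps^\gamma(a_i+\cO(\delta)),\qquad\nabla H_0(0)=\cO(\eps^\gamma),\qquad M_0=A\eps^\gamma(1+\cO(\delta)),
\]
which gives the two formulas on the left. For those on the right, we use $H_{j+1}=u_j+H_j$, the values $U(0)=1$ and $\nabla U(0)=0$, and the third bound in Lemma~\ref{lm:estimates}(i). These give
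\[
H_{j+1}(0)=\lambda_j^{-\gamma}(1+\cO(\delta))\quad\text{and}\quad\nabla H_{j+1}(0)=\lambda_j^{-\gamma-1}\big(\nabla(Th_j)(0)+\cO(\eps^{2\gamma})\big).
\]
To conclude, we multiply by $M_{j+1}=A\eps^{2\gamma}t_j\lambda_j^\gamma(1+\cO(\delta))$ and recall that $|\nabla(Th_j)(0)|\lesssim\delta$.
\end{proof}

\section{Gluing technique}\label{sec:gluing}

\subsection{Fixed-point argument}
We solve \eqref{eq:cell} modulo $\zeta\cH$ and match the fluxes at the same time.

\begin{theoremletter}[Schauder--Tychonoff \cite{Tychonoff}]\label{thm:ST}
Every continuous map from a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.
\end{theoremletter}

\begin{proposition}\label{prop:fixed}
There is a point of $\cK$ at which, for every tower, all $j\geqslant0$, and all $\ell\in\{0,\dots,n\}$,
\begin{equation}\label{eq:system}\tag{$\mathcal S_{2\sigma,\Sigma}$}
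h_j-pTh_j-E_j\in\zeta\cH\quad\text{and}\quad\Phi_{j+1,\ell}=\Phi_{0,\ell}.
\end{equation}
\end{proposition}

\begin{proof}
Define a map $\mathscr F$ on $\cK$, tower by tower, by $(h_j,t_j)\mapsto(\hat h_j,\hat t_j)$, where
\[
\hat h_j:=G(E_j,b_j),\qquad\hat t_j:=t_j-\frac{\Phi_{j+1,0}-\Phi_{0,0}}{\gamma A\eps^{2\gamma}},
\]
and $b_j\in\R^n$ has components
\[
b_{j,\ell}:=\partial_\ell(Th_j)(0)-\frac{\lambda_j}{A\eps^{2\gamma}t_j}\big(\Phi_{j+1,\ell}-\Phi_{0,\ell}\big).
\]
At a fixed point, Lemma~\ref{lm:G} gives the first condition in \eqref{eq:system} and $b_j=\nabla(Th_j)(0)$. This equality and $\hat t_j=t_j$ give the second condition. So it suffices to check the hypotheses of Theorem~\ref{thm:ST}.

\medskip
\noindent{\bf Claim 1:} $\mathscr F(\cK)\subset\cK$.

\noindent Lemma~\ref{lm:flux} and $\lambda_j\leqslant\eps$ give $|b_j|\lesssim\delta^2$ and $\hat t_j=a_i+\cO(\delta)$. By Lemma~\ref{lm:estimates}(iii), it follows that $\|\hat h_j\|\lesssim\delta^2$. The claim holds because $\delta$ is small.

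\medskip
\noindent{\bf Claim 2:} $\mathscr F$ is continuous.

\noindent Take a convergent sequence in $\cK$. We must show that each component of its image converges to the corresponding component of the image of the limit. Each $\lambda^i_j$ converges. Each $Th^i_j$ converges in $\mathcal C^1(\Sn)$, since $T:L^q\to\mathcal C^1(\Sn)$ is compact by Lemma~\ref{lm:T}. The tails of the series are uniformly small by \eqref{eq:uj}, so $u$ converges locally uniformly off $\Sigma$, and $H_j$ converges in $\mathcal C^1_{\rm loc}(B_0)$. By Lemma~\ref{lm:estimates}(ii)--(iii) and dominated convergence, $E_j$ converges in $L^q$ and the boundary integral in $\Phi_{j,\ell}$ converges.

The volume integral in $\Phi_{j,\ell}$ equals
\[
2^{-n}\sum_{j'\geqslant j}\lambda_{j'}^\gamma\int_{\Sn}(1+h_{j'})\,\psi_{j'}\,\ud\mu,\quad\text{where}\quad\psi_{j'}(y):=U(y)^{-1}\big(\mathbf 1_{B_j}D_\ell H_j\big)(\lambda_{j'}y).
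\]
Each $\psi_{j'}$ converges almost everywhere. By Lemma~\ref{lm:estimates}(i), $|\psi_{j'}|\leqslant C_{j,\eps}(1+|y|)U^{-1}$, and this majorant lies in $L^{q'}$. Thus $\psi_{j'}$ converges strongly in $L^{q'}$, while $h_{j'}$ converges weakly in $L^q$. So each term converges, and the sum is dominated by a geometric series. This proves the claim and the proposition.
\end{proof}

\subsection{Vanishing of the multipliers}

\begin{proposition}\label{prop:vanishing}
At a point of $\cK$ satisfying \eqref{eq:system}, one has $f^i_j=\mathbf 1_{\Omega^i_j}u^p$ almost everywhere, for all $i$ and $j$.
\end{proposition}

\begin{proof}
Fix a tower. By \eqref{eq:cell} and the first condition in \eqref{eq:system}, there are $z_j\in\cH$ such that
\begin{equation}\label{eq:multiplier}
f_j=\mathbf 1_{\Omega_j}u^p+\lambda_j^{\gamma-n}\big(\zeta U^pz_j\big)(\cdot/\lambda_j).
\end{equation}
Since $\operatorname{supp}\zeta\subset\mathcal A$, the function $f_j$ vanishes outside $\Omega_j$, and so $F_j$ vanishes outside $B_j$. Moreover, $(1+|x|)f_j\in L^1\cap L^\infty$ by Lemma~\ref{lm:estimates}(ii).

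\medskip
\noindent{\bf Claim 1:} For all $j\geqslant0$ and $\ell\in\{0,\dots,n\}$,
\[
\Phi_{j,\ell}-\Phi_{j+1,\ell}=\int_{\Omega_j}(f_j-u^p)\,D_\ell u\,\ud x.
\]

\noindent Differentiating $u_j=If_j$, we find
\[
D_\ell u_j(x)=\gamma\kappa\int_{\R^n}\frac{K_\ell(x,x')}{|x-x'|^{2\gamma+2}}f_j(x')\,\ud x',\qquad
K_\ell(x,x')=\begin{cases}|x'|^2-|x|^2&\text{if }\ell=0,\\2(x'-x)\cdot\mathrm e_\ell&\text{if }\ell\geqslant1.\end{cases}
\]
Each $K_\ell$ is antisymmetric and bounded in absolute value by $2(1+|x|)(1+|x'|)|x-x'|$. As $|x|^{-2\gamma-1}\in L^1+L^\infty$, Fubini's theorem applies and gives
\[
\int f_{j'}D_\ell u_j=-\int f_jD_\ell u_{j'}\quad\text{for all }j,j'\geqslant0.
\]
In particular, $\int f_jD_\ell u_j=0$. We may sum the identity over $j'>j$, because $\sum_{j'}\int|f_{j'}|<+\infty$, the function $D_\ell u_j$ is bounded, and $\sum_{j'>j}|D_\ell u_{j'}|$ is bounded on $\Omega_j$. Using $F_j=f_j+F_{j+1}$ and $H_{j+1}=H_j+u_j$, we obtain
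\begin{align*}
\int_{B_j}F_jD_\ell H_j-\int_{B_{j+1}}F_{j+1}D_\ell H_{j+1}&=\int_{\Omega_j}f_jD_\ell H_j-\int_{B_{j+1}}F_{j+1}D_\ell u_j\\
&=\int_{\Omega_j}f_jD_\ell\Big(H_j+\sum_{j'\geqslant j}u_{j'}\Big)=\int_{\Omega_j}f_jD_\ell u.
\end{align*}
On the other hand, \eqref{eq:D} and the divergence theorem give
\[
\frac1{p+1}\Big(\int_{\partial B_j}-\int_{\partial B_{j+1}}\Big)u^{p+1}\,Y_\ell\cdot\nu\,\ud S=\int_{\Omega_j}u^pD_\ell u.
\]
When $\Omega_0$ is unbounded there is no contribution from infinity, since $u^{p+1}|Y_\ell|=\cO(|x|^{1-2n})$ as $|x|\to+\infty$. Subtracting the last two identities proves the claim.

\medskip
\noindent{\bf Claim 2:} $z_j=0$ for all $j\geqslant0$.

\noindent By \eqref{eq:system}, the flux $\Phi_{j,\ell}$ does not depend on $j$. After rescaling, Claim 1 and \eqref{eq:multiplier} therefore give
\[
\int_{\R^n}\zeta U^pz_j\,D_\ell v_j\,\ud y=0\quad\text{for}\quad\ell\in\{0,\dots,n\}.
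\]
Write $z_j=\sum_\ell c_\ell\omega_\ell$ and $D=\sum_\ell c_\ell D_\ell$, so that $DU=-\gamma Uz_j$ by \eqref{eq:D}. Then
\[
|c|^2\lesssim\gamma\int_{\R^n}\zeta U^{p+1}z_j^2\,\ud y=\int_{\R^n}\zeta U^pz_j\,D(v_j-U)\,\ud y\lesssim\delta|c|^2.
\]
The first inequality holds because $\omega_0,\dots,\omega_n$ are linearly independent on every open set. For the last one, we integrate by parts and use that $|v_j-U|\lesssim\delta$ on $\operatorname{supp}\zeta$, by Lemma~\ref{lm:estimates}(ii). Since $\delta$ is small, $c=0$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ correspond to the point of $\cK$ given by Proposition~\ref{prop:fixed}. By Proposition~\ref{prop:vanishing}, the functions $f^i_j$ are nonnegative and their sum is $u^p$ almost everywhere. Hence $\int u^p\lesssim\sum_{i,j}(\lambda^i_j)^\gamma<+\infty$, and monotone convergence gives
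\[
u=\sum_{i,j}If^i_j=I(u^p)\quad\text{in}\quad\R^n\setminus\Sigma.
\]
By Lemma~\ref{lm:estimates}(ii),
\[
|x-x_i|^\gamma u(x)\simeq\Big(\frac{|y|}{1+|y|^2}\Big)^\gamma\quad\text{for}\quad x=x_i+\lambda^i_jy\in\overline{\Omega^i_j}.
\]
For $j\geqslant1$ we have $\eps\lesssim|y|\leqslant1/\eps$ on this set. So $\eps^\gamma\lesssim|x-x_i|^\gamma u(x)\lesssim1$ throughout $B^i_1\setminus\{x_i\}$, which is \eqref{eq:rate}. The case $j=0$ gives $u=\cO(|x|^{-2\gamma})$ as $|x|\to+\infty$. By Proposition~\ref{prop:dual}, $u$ is smooth off $\Sigma$ and a positive multiple of it solves \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
After a rotation, $\Lambda=\omega(\Sigma)$ for some $\Sigma\subset\R^n$. Let $u$ be the solution to \eqref{eq:dual} just constructed. By Proposition~\ref{prop:dual}, the metric
\[
g=(u/U)^{2/\gamma}g_0=4u^{2/\gamma}|\ud x|^2
\]
is smooth on $\Sn\setminus\Lambda$ and has $Q_{2\sigma}(g)\equiv Q_{n,\sigma}$. By \eqref{eq:rate}, near each $x_i$ it is bounded below by a multiple of the cylindrical metric $|x-x_i|^{-2}|\ud x|^2$. Hence it is complete.
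\end{proof}

\appendix

\section{The linearized operator at the bubble}\label{sec:appendix}

The kernel is identified by lifting to the sphere, as in D\'avila, del Pino, and Sire \cite{DPS}.

\begin{proof}[Proof of Lemma~\ref{lm:G}]
By Lemma~\ref{lm:T}, $T$ is compact on $L^q$, so $1-pT$ is Fredholm of index zero. Since $L^q\subset L^2$, Lemma~\ref{lm:FH} shows that its kernel is $\cH$. As $T$ is symmetric, its range lies in
\[
\cH^\perp:=\Big\{h\in L^q:\int_{\Sn}hz\,\ud\mu=0\text{ for all }z\in\cH\Big\},
\]
and equality holds by counting codimensions. Thus $1-pT$ is an isomorphism of $\cH^\perp$. Moreover, $\int\zeta z^2\,\ud\mu>0$ for every nonzero $z\in\cH$, so $L^q=\cH^\perp\oplus\zeta\cH$. Hence there is a bounded linear map $G_0:L^q\to\cH^\perp$ with $(1-pT)G_0E-E\in\zeta\cH$. Finally, $T\omega_\ell=\omega_\ell/p$ and $\nabla\omega_\ell(0)=2\mathrm e_\ell$ for $1\leqslant\ell\leqslant n$, so
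\[
G(E,b):=G_0E+\frac p2\sum_{\ell=1}^n\big(b_\ell-\partial_\ell(TG_0E)(0)\big)\omega_\ell
\]
has the required properties.
\end{proof}

\end{document}
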